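\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\B}{{\mathcal P}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\p}{\partial}
\newcommand{\h}{\hbar}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Realizations of a star product]
{Hilbert space realizations of a star product to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, to all orders in the Planck constant, the realizations of a Hermitian star product on a closed symplectic manifold by Hilbert space operators. They correspond to Hilbert bundles with a connection whose curvature is, up to $O(\h^\infty)$, a scalar form determined by the star product. For a star product with separation of variables this is its classifying form. For every $m>1$, two realizations are conjugate up to $O(\h^m)$ if and only if their connections agree up to $O(\h^{m-1})$. A realization exists if and only if the form is asymptotically integral on spheres. On a simply connected manifold it is then unique up to multiplicity, and in general the realizations of bounded multiplicity come from projectively flat unitary bundles.
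\end{abstract}
\maketitle

\section{Introduction}

A formal function on a manifold $M$ is a series $f=\sum_{r\geq r_0}\nu^rf_r$ in a parameter $\nu$ with smooth complex coefficients. A star product \cite{BFFLS} is an associative multiplication of formal functions,
\[
   f\ast g=\sum_{r=0}^\infty\nu^rC_r(f,g),
\]
with unit $1$, bidifferential operators $C_r$, and $C_0(f,g)=fg$. The skew part of $C_1$ defines a Poisson bracket, which we assume to be nondegenerate. The product is Hermitian if $\overline{f\ast g}=\bar g\ast\bar f$, where $\bar\nu=\nu$.

On a K\"ahler manifold $(M,\omega_{-1})$, a star product has separation of variables if $a\ast f=af$ and $f\ast b=fb$ for local holomorphic $a$ and antiholomorphic $b$. Karabegov \cite{K1} labeled these products by the closed formal $(1,1)$-forms $\omega=\nu^{-1}\omega_{-1}+\omega_0+\ldots$. Gammelgaard \cite{G} wrote the product $\ast_\omega$ as a sum over acyclic graphs. In \cite{K2} Karabegov derived that sum by inverting, at each point of $M$, an operator on a formal Fock space.

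The formal theory is thus explicit. Its purpose, which goes back to Berezin \cite{Ber}, is to describe operators that depend on a numerical parameter $\h$. By a \emph{realization} of $\ast$ we mean a family of maps $T=T_\h$ from functions to operators on Hilbert spaces such that
\[
   T(f)T(g)\sim\sum_{r=0}^\infty\h^r\,T(C_r(f,g))
\]
in the operator norm as $\h\to0$. One wants to know which star products have realizations and what these realizations are.

The main examples are the Berezin--Toeplitz quantizations of compact K\"ahler manifolds \cite{BMS}, \cite{S}, whose star products were identified in \cite{KS}. Charles \cite{Ch} compared the quantizations that come from different complex structures. Fedosov \cite{F} studied realizations under the name of asymptotic operator representations. He obtained integrality conditions from his index theorem and built such representations by patching local Weyl quantizations. Ioos, Kazhdan, and Polterovich \cite{IKP} posed the problem of classifying quantizations up to conjugation and an error $O(\h^m)$ with a given $m$. They treated the sphere and the two-torus for $m=1$ and made a first step beyond $m=1$ for translation invariant quantizations of the torus.

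In this paper we classify the realizations of an arbitrary Hermitian star product on a closed symplectic manifold, for every $m>1$ and for $m=\infty$. Nothing is assumed about traces or about the dimensions of the Hilbert spaces. We attach to $\ast$ a closed formal form $\Theta=\nu^{-1}\omega_{-1}+\ldots$, and to a realization a bundle with a connection of curvature $-i\Theta+O(\h^\infty)$. Every such bundle occurs, and two realizations agree up to $O(\h^m)$ exactly when their connections agree up to $O(\h^{m-1})$ (Theorem \ref{T:main}). Thus the holonomy of the connection is the invariant that governs all higher orders. This yields a necessary and sufficient condition for the existence of a realization (Theorem \ref{T:exist}) and reduces the case of bounded multiplicity to projectively flat bundles (Theorem \ref{T:bounded}). For the product $\ast_\omega$ we show that $\Theta=\omega$ and that every realization is a calculus of Berezin's covariant symbols (Theorem \ref{T:sep}). For the Berezin--Toeplitz product we list all realizations of bounded multiplicity (Theorem \ref{T:BT}).

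Several ideas in the proof are borrowed. The bundle of ground states of a matrix configuration and its Berry connection are used in the physics literature \cite{IMM}, \cite{St}. The local argument is an asymptotic version of von Neumann's proof \cite{N} of the uniqueness of the Schr\"odinger representation. The patching of local models follows Fedosov. The answer resembles the description of simple modules over complex deformation quantizations by twisted local systems \cite{DS}. We need the full asymptotic expansion of the product, and we make no claims about quantizations that satisfy the correspondence principle only to a finite order or about the case $m\leq 1$.

\section{Realizations}

Let $M$ be a closed connected manifold of dimension $2n$ with a Hermitian star product $\ast$ as above and an auxiliary Riemannian metric. We write $[f,g]=f\ast g-g\ast f$. The parameter $\h$ runs over a set $\Lambda\subset(0,1]$ which accumulates at zero. All assertions concern sufficiently small $\h\in\Lambda$, and $\h$ is usually omitted from the notation.

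A family is \emph{negligible} if its norm is $O(\h^l)$ for every $l$. We write $X\equiv Y$ if $X-Y$ is negligible. Estimates are uniform when points range over compact sets and functions range over bounded subsets of $C^\infty(M)$, provided that the conditions on their supports hold uniformly. For formal functions, boundedness refers to each coefficient.

Given an open set $U\subset M$, put $\F(U)=\C+C_c^\infty(U)$. A \emph{realization on $U$} is a family of nonzero Hilbert spaces $H$ and continuous linear maps $T$ from $\F(U)$ to the bounded operators on $H$ such that
\[
   T(1)=1,\qquad T(\bar f)=T(f)^*,\qquad T(f)=O(1),
\]
and, for every $l$,
\begin{equation}\label{E:real}
   T(f)T(g)-\sum_{r<l}\h^rT(C_r(f,g))=O(\h^l).
\end{equation}
If $U$ is not mentioned, then $U=M$. Two realizations $T,T'$ are \emph{equivalent to order $m$} if there are unitary operators $Y:H\to H'$ such that $YT(f)Y^*-T'(f)=O(\h^m)$. For $m=\infty$ this means that the difference is negligible.

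Let $f$ be a formal function whose coefficients lie in $\F(U)$ and are constant outside one compact subset of $U$. We define $T(f)$, up to a negligible term, by applying $T$ to a Borel sum of $f$ at $\nu=\h$. The sum can be chosen smooth in any parameters on which $f$ depends smoothly, and real if $f$ is real. Then
\[
   T(f)T(g)\equiv T(f\ast g).
\]
To construct realizations we also need sums that are linear in $f$.

\begin{lemma}\label{L:borel}
Let $D_r$, $r\geq0$, be differential operators on $M$ with coefficients supported in a compact set $K$. There are continuous linear operators $D_\h$ on $C^\infty(M)$, with values supported in $K$, such that
\[
   D_\h f-\sum_{r<l}\h^rD_rf=O(\h^l)
\]
in $C^\infty(M)$ for every $l$. If the $D_r$ are real, then so is $D_\h$.
\end{lemma}
\begin{proof}
Let $S_{r}$ be the spectral projection of the Laplacian onto $[0,\h^{-\delta_r}]$. Choose $\delta_r>0$ so small that $\|D_rS_rf\|_{C^r}\leq c_r\h^{-1}\|f\|_{C^0}$ for some $c_r\geq1$. For each $r$, the difference $S_rf-f$ is negligible in $C^\infty(M)$. Let $D_\h$ be the sum of $\h^rD_rS_r$ over those $r$ for which $\h c_r\leq2^{-r}$. Its $r$-th term is bounded in $C^r$ by $2^{-r}\h^{r-2}\|f\|_{C^0}$, which implies the assertion.
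\end{proof}

\noindent{\it Example.} On a ball with Darboux coordinates there is an equivalence $S=1+\nu S_1+\ldots$, with differential operators $S_r$, from $\ast$ to the Moyal product (see \cite{GR}). It can be taken real. Indeed, $\bar S$ is another equivalence, $\bar S^{-1}S=e^D$ for a derivation $D$ with $\bar D=-D$, and $Se^{-D/2}$ is real. Let $U$ be a smaller ball. Cut the $S_r$ off outside $\bar U$ and sum them by Lemma \ref{L:borel}. For $c\in\C$ and $f\in C_c^\infty(U)$ set
\[
   T(c+f)=c+\Op(S_\h f),
\]
where $\Op$ is the Weyl quantization on $L^2(\R^n)$. By the composition formula and the $L^2$ bounds of the Weyl calculus \cite[Ch.~4]{Z}, this is a realization on $U$ with $\Lambda=(0,1]$. We call it a \emph{Weyl model}.

\medskip

Let $T,T'$ be realizations on $U$, and let $V\subset U$ be open. An \emph{intertwiner on $V$} is a family of operators $B:H\to H'$ such that $B=O(1)$ and $T'(f)B\equiv BT(f)$ for $f\in C_c^\infty(V)$. Adjoints and products of intertwiners are intertwiners.

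\section{Fields of vacua}

A \emph{vacuum} at a point $x$ is a system of formal functions $\zeta_1,\ldots,\zeta_n$ without polar parts, defined near $x$, such that
\begin{equation}\label{E:vac}
   [\zeta_j,\zeta_k]=0,\qquad [\zeta_j,\bar\zeta_k]=\nu c_{jk},
\end{equation}
where $\zeta_j(x)=0$ and $c_{jk}(x)=\delta_{jk}$ at $\nu=0$. The leading terms of the $\zeta_j$ are then smooth complex coordinates near $x$. We normalize the symplectic form $\omega_{-1}$ so that it equals $i\sum d\bar\zeta_j\wedge d\zeta_j$ at $x$ for $\nu=0$.

In the star algebra of formal functions near $x$, let $I_x$ be the left ideal generated by the $\zeta_j$, and let $\bar I_x$ be the conjugate right ideal. Applying Hadamard's lemma order by order, we can write any formal function near $x$ as
\begin{equation}\label{E:had}
   f=\epsilon_x(f)+\sum_jg_j\ast\zeta_j+\sum_j\bar\zeta_j\ast h_j,
\end{equation}
where $\epsilon_x(f)$ is a formal constant. This can be done smoothly in parameters and without raising the order of the pole in $\nu$. We will see in the next section that $\epsilon_x(f)$ is unique.

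A \emph{field of vacua} on an open set assigns to each point $x$ a vacuum at $x$, given up to a unitary linear change of the $\zeta_j$ and locally smooth in $x$, with the following property. For $v\in T_xM$ there is a formal function $\xi_v$ near $x$, with at most a simple pole in $\nu$, such that
\begin{equation}\label{E:xi}
   \p_v\zeta_j+\zeta_j\ast\xi_v\in I_x,\qquad 1\leq j\leq n.
\end{equation}
Here $\p_v$ differentiates with respect to the base point. We require that $\xi_v$ be $\R$-linear in $v$. We also require that $\xi_v$, and the coefficients that express (\ref{E:xi}) through the $\zeta_k$, be locally smooth in $x$. Adding a constant or an element of $I_x$ to $\xi_v$ preserves (\ref{E:xi}). So we may and will assume that $\xi_v\in\bar I_x$. Define
\begin{equation}\label{E:theta}
   \Theta(v,w)=i\,\epsilon_x(\bar\xi_v\ast\xi_w-\bar\xi_w\ast\xi_v).
\end{equation}

Write $\xi_v=\nu^{-1}\sum\bar\zeta_j\ast h_j$. Applying $\epsilon_x$ to (\ref{E:xi}), we get $h_j(x)=d\zeta_j(v)$ at $\nu=0$. Hence $\Theta=\nu^{-1}\omega_{-1}+O(1)$.

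\begin{lemma}\label{L:field}
There is a field of vacua on $M$.
\end{lemma}
\begin{proof}
Choose an almost complex structure compatible with $\omega_{-1}$. Moser's argument with parameters gives Darboux charts centered at the points $x$, with values in a ball in $T_xM$, which depend smoothly on $x$ and have the identity as their differential at $x$. Let $q^a$ be their components in a unitary frame. Then $[q^a,q^b]=\nu\pi^{ab}+O(\nu^2)$ with constant $\pi^{ab}$.

Suppose that real formal corrections have been added to the $q^a$ so that
\[
   [q^a,q^b]=\nu\pi^{ab}+\nu^{r+1}\beta^{ab}+\ldots.
\]
If we lower indices with $\pi$, the Jacobi identity says that $\beta$ is a closed two-form. Adding $\nu^rq_r^a$ to $q^a$ changes $\beta$ by a constant multiple of the differential of the one-form $q_r$. The radial homotopy on the ball gives a real $q_r$ which removes $\beta$. It is smooth in $x$ and equivariant under changes of the frame. By induction we obtain $[q^a,q^b]=\nu\pi^{ab}$. Complex linear combinations of the $q^a$ now satisfy (\ref{E:vac}) with $c_{jk}=\delta_{jk}$.

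The derivatives $\p_vq^a$ satisfy $[\p_vq^a,q^b]+[q^a,\p_vq^b]=0$. So we can solve $[\xi_v,q^a]=\p_vq^a$ order by order: at each step the remaining error is a closed one-form on the ball. Then $\p_v\zeta_j+\zeta_j\ast\xi_v=\xi_v\ast\zeta_j\in I_x$.
\end{proof}

We fix a field of vacua on $M$ for the rest of the paper.

\section{The vacuum bundle}

Let $T$ be a realization on $U$ and $\zeta$ a vacuum at $x\in U$. Take a real cutoff function $\chi$ with small support which equals one near $x$. For a field of vacua we take it smooth in $x$. Put
\[
   N=\sum_j\overline{(\chi\zeta_j)}\ast(\chi\zeta_j)+(1-\chi)\ast(1-\chi),\qquad A=\h^{-1}T(N).
\]
The leading term of $N$ is positive away from $x$. The operator $A$ is self-adjoint, and
\begin{equation}\label{E:A}
   A\equiv\sum_ja_j^*a_j+b^*b,\qquad a_j=\h^{-1/2}T(\chi\zeta_j),\quad b=\h^{-1/2}T(1-\chi).
\end{equation}
In particular, $A\geq-1/8$. Denote by $P=P_x$ the spectral projection of $A$ onto $(-\infty,3/4]$.

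Let $g$ be a formal function without polar part whose leading term vanishes at $x$. Modulo $\nu$, it is a combination of $\chi\zeta_j$, $\chi\bar\zeta_j$, and $1-\chi$. Since $[a_j,a_j^*]=O(1)$, we obtain
\begin{equation}\label{E:form}
   \|T(g)\psi\|\leq C\h^{1/2}\|(A+1)^{1/2}\psi\|,\qquad\psi\in H.
\end{equation}

\begin{lemma}\label{L:ground}
We have $T(f)P\equiv0$ if $f$ vanishes near $x$ or, more generally, belongs to $I_x$ near $x$. In particular, $AP\equiv0$.
\end{lemma}
\begin{proof}
If $f$ vanishes near $x$, then for each $l$ we can solve $f=f_l\ast N^{\ast l}$ order by order in $\nu$, without raising the order of the pole. Hence $T(f)P\equiv\h^lT(f_l)A^lP$, and $T(f)P$ is negligible.

It remains to show that $\beta=\max_j\|a_jP\|$ is negligible. Near $x$ we have $[\zeta_j,N]=\nu\sum_kc_{jk}\ast\zeta_k$. By the first part of the proof,
\begin{equation}\label{E:ladder}
   Aa_jP-a_jP(A-1)\equiv\sum_kT\big(\chi(\delta_{jk}-c_{jk})\big)a_kP.
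\end{equation}
Thus $\|Aa_jP\|$, and with it $\|(A+1)^{1/2}a_jP\|$, is at most $C\beta$ up to a negligible term. By (\ref{E:form}), the right-hand side of (\ref{E:ladder}) is at most $C\h^{1/2}\beta$ up to a negligible term.

Now $A\geq-1/8$, while the restriction $A_0$ of $A-1$ to the range of $P$ satisfies $A_0\leq-1/4$. Therefore
\[
   X=\int_0^\infty e^{-tA}(AX-XA_0)e^{tA_0}\,dt
\]
for every operator $X$ defined on that range, and $\|X\|\leq8\|AX-XA_0\|$. Taking $X=a_jP$, we get $\beta\leq C\h^{1/2}\beta+O(\h^\infty)$.
\end{proof}

So the spectrum of $A$ consists of a negligible part and a part in $[3/4,\infty)$. It follows that
\begin{equation}\label{E:crit}
   AX\equiv0\quad\text{implies}\quad X\equiv PX.
\end{equation}
Lemma \ref{L:ground} lets us write $T(f)P$ and $PT(f)$ for functions defined only near $x$. From (\ref{E:had}) we get
\begin{equation}\label{E:state}
   PT(f)P\equiv\epsilon_x(f)P,
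\end{equation}
where the formal constant is summed at $\nu=\h$.

\begin{lemma}\label{L:compare}
If the leading terms of two vacua $\zeta,\zeta'$ at $x$ have the same differentials at $x$, then their projections satisfy $P-P'=O(\h^{1/2})$.
\end{lemma}
\begin{proof}
Near $x$ we have
\[
   \zeta_j'=\sum_k g_k\ast\zeta_k+\sum_k h_k\ast\bar\zeta_k+\nu g,
\]
where the $h_k$ vanish at $x$. Since $a_la_k^*P\equiv[a_l,a_k^*]P=O(1)$ and $ba_k^*P\equiv0$, formulas (\ref{E:A}) and (\ref{E:form}) give $T(h_k)a_k^*P=O(\h^{1/2})$. Hence $a_j'P=O(\h^{1/2})$ and $PA'P=O(\h)$. By the gap in the spectrum of $A'$ we have $(1-P')P=O(\h^{1/2})$. The same holds with $P$ and $P'$ exchanged.
\end{proof}

For a field of vacua, the gap shows that $P_x$ is smooth in $x$ and that $\p_vP=O(\h^{-1})$. The ranges $E_x$ of the $P_x$ form a Hilbert subbundle $E$ of the trivial bundle with fiber $H$. It has the unitary connection $\nabla=Pd$. We call $E$ the \emph{vacuum bundle} of $T$.

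\begin{proposition}\label{P:curv}
We have
\begin{equation}\label{E:dP}
   (\p_vP)P\equiv T(\xi_v)P.
\end{equation}
The curvature of the vacuum bundle is $R\equiv-i\Theta$. The form $\Theta$ is real and closed. Every point has a neighborhood with a Weyl model whose vacuum bundle has rank one.
\end{proposition}
\begin{proof}
Differentiating $[A,P]=0$ and using $AP\equiv0$, we get
\[
   A(\p_vP)P\equiv-(1-P)(\p_vA)P.
\]
By (\ref{E:xi}), $\p_vN+N\ast\xi_v\in I_x$ near $x$. So $(\p_vA)P\equiv-AT(\xi_v)P$, and $A$ annihilates $(\p_vP)P-(1-P)T(\xi_v)P$ up to a negligible term. This operator takes values in the range of $1-P$, so it is negligible. Finally, $PT(\xi_v)\equiv0$ because $\xi_v\in\bar I_x$. This proves (\ref{E:dP}). The curvature of $Pd$ is
\[
   R(v,w)=P[\p_vP,\p_wP]P\equiv PT(\bar\xi_v\ast\xi_w-\bar\xi_w\ast\xi_v)P\equiv-i\Theta(v,w)P.
\]

Given a vacuum at $x$, choose Darboux coordinates centered at $x$ whose complex linear combinations $\lambda_j$ have the differentials $d\zeta_j(x)$. Consider the Weyl model in these coordinates and the vacuum $\zeta_j'=S^{-1}\lambda_j$. The operators $\Op(\lambda_j)$ are the usual annihilation operators. Their common kernel is spanned by a Gaussian $\psi_0$, and $\sum\Op(\lambda_j)^*\Op(\lambda_j)\geq\h$ on its orthogonal complement.

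The vector $\Op(g)\psi_0$ is negligible if $g\in\F(U)$ vanishes near $x$. Hence $A'\psi_0\equiv0$ and $P'\neq0$. Conversely, for a cutoff $\phi$ near $x$ we have $P'\equiv\Op(\phi)P'$ and $\Op(\lambda_j)\Op(\phi)P'\equiv0$. So the range of $P'$ is asymptotically contained in $\C\psi_0$, and $P'$ has rank one. By Lemma \ref{L:compare} so does $P_x$, and by continuity so do the projections at nearby points.

In this model $\h$ runs over an interval, so (\ref{E:state}) determines the formal constant $\epsilon_x(f)$ uniquely. Moreover, $iR$ is a real closed form with the uniform asymptotic expansion $\Theta$. Hence all coefficients of $\Theta$ are real and closed.
\end{proof}

From now on $\Theta$ also denotes a real closed Borel sum of this form at $\nu=\h$.

Let $B$ be an intertwiner on $V$ from $T$ to $T'$, and let $P,P'$ be the projections of $T,T'$ for the same field of vacua. The cutoffs used for $T$ and $T'$ need not coincide. We define the \emph{symbol} of $B$ by
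\[
   \sigma(B)_x=P_x'BP_x:E_x\to E_x',\qquad x\in V.
\]

\begin{lemma}\label{L:symbol}
We have $BP_x\equiv\sigma(B)_x\equiv P_x'B$ and $\nabla\sigma(B)\equiv0$. Up to negligible terms, $\sigma$ respects products and adjoints.
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(V)$ equal one near $x$. Since $P\equiv T(\phi)P$, we have, for any $g$,
\[
   T'(g)BP\equiv T'(g\ast\phi)BP\equiv BT(g\ast\phi)P.
\]
In particular, $A'BP\equiv0$, and $BP\equiv P'BP$ by (\ref{E:crit}). The same holds for $B^*$, which proves the first and the last assertions. By (\ref{E:dP}),
\[
   \nabla_v\sigma(B)\equiv P'T'(\bar\xi_v)BP+P'BT(\xi_v)P.
\]
Moving $B$ through the middle factors and using $T(\bar\xi_v)P\equiv0$ and $P'T'(\xi_v)\equiv0$, we see that both terms are negligible.
\end{proof}

Taking $B=1$, we see that the vacuum bundle does not depend on the cutoffs, up to an isomorphism with a negligible covariant derivative.

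\section{A local Stone--von Neumann theorem}

Let $T$ be a realization on $U$, and let $x_0\in U$. As in Lemma \ref{L:field}, choose a vacuum $\zeta$ at $x_0$ with $c_{jk}=\delta_{jk}$ and with the same differentials at $x_0$ as the vacuum of our fixed field. Use the leading terms of the $\zeta_j$ to identify a neighborhood of $x_0$ in $U$ with a ball in $\C^n$. Take concentric smaller balls $V\Subset V_1$.

The systems $\zeta-y$, $y\in V_1$, form a field of vacua with $\xi_v=\nu^{-1}v\cdot(\bar\zeta-\bar y)$. We call it the \emph{flat field} and denote its projections by $\Pi_y$. Let $Z_j=T(\chi\zeta_j)$, where $\chi$ is now a cutoff equal to one near $\bar V_1$. Then
\begin{equation}\label{E:eig}
   Z_j\Pi_y\equiv y_j\Pi_y.
\end{equation}
Put $d\mu=(\pi\h)^{-n}dy$, where $dy$ is the Lebesgue measure. This is $(2\pi\h)^{-n}$ times the Liouville measure.

\begin{lemma}\label{L:resol}
If $Q=\int_V\Pi_y\,d\mu(y)$, then $QT(\phi)\equiv T(\phi)$ for $\phi\in C_c^\infty(V)$.
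\end{lemma}
\begin{proof}
For $y,u\in\C^n$ put
\[
   \alpha=\h^{-1/2}(Z-y),\qquad W_y(u)=\exp(u\cdot\alpha^*-\bar u\cdot\alpha),
\]
and introduce the self-adjoint operator
\[
   G_y=\pi^{-n}\int e^{-|u|^2/2}W_y(u)\,du.
\]
The operator $W_y(u)$ is unitary and differs from $W_0(u)$ by a scalar phase. In this proof, negligible errors may carry factors that are polynomial in $|u|$ and $|y|$. These disappear after integration against the Gaussians below.

Let $\phi\in C_c^\infty(V_1)$, and let $g$ vanish near $\supp\phi$. The $l$-fold commutator of $T(g)$ with $u\cdot\alpha^*-\bar u\cdot\alpha$ is $O(\h^{l/2}|u|^l)$. Up to a negligible term it is $T$ of a function that vanishes near $\supp\phi$. Taylor's formula for $W_y(u)^*T(g)W_y(u)$ therefore gives
\begin{equation}\label{E:prop}
   T(g)W_y(u)T(\phi)\equiv0.
\end{equation}

The operators $\alpha_j,\alpha_j^*$ satisfy the canonical commutation relations up to terms $T(g)$ with $g$ vanishing on $V_1$. By (\ref{E:prop}) and Duhamel's formula, these terms drop out of the usual computations, and we obtain
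\begin{align}
   [\alpha_j,W_y(u)]T(\phi)&\equiv u_jW_y(u)T(\phi),\label{E:shift}\\
   \frac{\p W_y(u)}{\p\bar u_j}T(\phi)&\equiv\Big(\frac{u_j}{2}-\alpha_j\Big)W_y(u)T(\phi).\nonumber
\end{align}
Put $X_y=G_yT(\phi)$. Integration by parts gives $(Z_j-y_j)X_y\equiv0$.

By (\ref{E:prop}), $X_y\equiv T(\phi_1)X_y$ for any $\phi_1\in C_c^\infty(V_1)$ equal to one near $\supp\phi$. A formal function compactly supported in $V_1$ at a positive distance from $y$ can be written as $\sum g_j\ast(\zeta_j-y_j)$. It follows that $X_y\equiv0$ when $y$ stays away from $\supp\phi$. For $y\in\bar V$ it follows that $T(g)X_y\equiv0$ whenever $g$ vanishes near $y$. Hence $X_y\equiv\Pi_yX_y$ by (\ref{E:A}) and (\ref{E:crit}).

Take for a moment $\phi=1$ near $\bar V$, so that $\Pi_y\equiv T(\phi)\Pi_y$ for $y\in \bar V$. Then $G_y\Pi_y\equiv\Pi_yG_y\Pi_y$. By (\ref{E:eig}) and (\ref{E:shift}),
\[
   \frac{d}{ds}\Pi_yW_y(su)\Pi_y\equiv-s|u|^2\,\Pi_yW_y(su)\Pi_y.
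\]
So $\Pi_yW_y(u)\Pi_y\equiv e^{-|u|^2/2}\Pi_y$ and $\Pi_yG_y\Pi_y\equiv\Pi_y$. Thus $G_y\Pi_y\equiv\Pi_y$ and, taking adjoints, $\Pi_yG_y\equiv\Pi_y$.

We conclude that for $\phi\in C_c^\infty(V)$ the operator $G_yT(\phi)$ is asymptotically equal to $\Pi_yT(\phi)$ for $y\in V$ and is negligible for $y\notin V$. Put $t=\h^{-2l-1}$. A Gaussian integration in $y$ gives
\[
   \int e^{-\h^{2l}|y|^2}G_y\,d\mu(y)=\Big(\frac t\pi\Big)^n\int e^{-(t+1/2)|u|^2}W_0(u)\,du=1+O(\h^l),
\]
because $W_0(u)=1+O(\h^{-1/2}|u|)$. Multiplying by $T(\phi)$ on the right, we get
\[
   QT(\phi)=T(\phi)+O(\h^l)+O(\h^{2l-n}).
\]
Since $l$ is arbitrary, the lemma follows.
\end{proof}

For $x,y\in V$ let $\tau_{yx}$ be the parallel transport from $x$ to $y$ along the segment in the vacuum bundle of the flat field. We regard it as an operator on $H$ that vanishes on the kernel of $\Pi_x$.

\begin{lemma}\label{L:kernel}
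For every $f\in\F(U)$ and every $l$ there is a bounded scalar function $k$ on $V\times V$, which depends on $\h$ but not on the realization, such that
\[
   \Pi_yT(f)\Pi_x=k(y,x)\,\tau_{yx}+O(\h^l).
\]
For $f=1$ one can take $k(y,x)=e^{-|y-x|^2/2\h}$.
\end{lemma}
\begin{proof}
By (\ref{E:dP}) and (\ref{E:eig}), the covariant derivative in $y$ satisfies
\[
   \nabla_v(\Pi_y\Pi_x)\equiv\h^{-1}\,\bar v\cdot(x-y)\,\Pi_y\Pi_x.
\]
Integrating along the segment, we get the assertion for $f=1$.

The commutation relations give $(Z^*-\bar x)^\gamma\Pi_x=O(\h^{|\gamma|/2})$ for a multi-index $\gamma$. Consider an expression $\h^rT(g)(Z^*-\bar x)^\gamma\Pi_x$, and call $2r+|\gamma|$ its weight. Near $x$ write
\[
   g=c+\sum_jg_j\ast(\bar\zeta_j-\bar x_j)+\sum_jh_j\ast(\zeta_j-x_j)
\]
with a formal constant $c$. Commute the factors $Z_j-x_j$ to the right, where they annihilate $\Pi_x$. Apart from the term with $c$, we obtain expressions whose weight is larger by one. Starting from $g=f$ and repeating this step, we get
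\[
   T(f)\Pi_x=p(Z^*-\bar x)\Pi_x+O(\h^l),
\]
where $p$ is a polynomial with bounded coefficients that does not depend on $T$. By the adjoint of (\ref{E:eig}), $\Pi_y\,p(Z^*-\bar x)\equiv p(\bar y-\bar x)\Pi_y$.
\end{proof}

Let $T'$ be a second realization on $U$. The Gaussian bound for $\Pi_y\Pi_x$ and Schur's test give $Q=O(1)$, and likewise $Q'=O(1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:CS}
   \Big\|\int_V\Pi_y'\theta_y\Pi_y\,d\mu(y)\Big\|\leq C\sup_y\|\theta_y\|
\end{equation}
for any continuous family of operators $\theta_y:H\to H'$.

\begin{proposition}\label{P:local}
Let $T,T'$ be realizations on $U$ with vacuum bundles $E,E'$.

{\rm (a)} Every point $x_0\in U$ has a neighborhood on which there is, for each bounded family $\theta_0:E_{x_0}\to E'_{x_0}$, an intertwiner $B$ with $\sigma(B)_{x_0}\equiv\theta_0$.

{\rm (b)} Let $B$ be an intertwiner on an open set, and let $f$ be a formal function without polar part supported in a compact subset $K$ of that set. Then
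\[
   \|BT(f)\|\leq C\sup_{x\in K}\|\sigma(B)_x\|+O(\h^\infty).
\]
\end{proposition}
\begin{proof}
Denote by $\sigma_0$ the symbol with respect to the flat field. By Lemma \ref{L:compare}, $J=P_{x_0}\Pi_{x_0}$ is an isomorphism from the range of $\Pi_{x_0}$ onto $E_{x_0}$ which is almost isometric. Define $J'$ in the same way. By Lemma \ref{L:symbol},
\[
   \sigma(B)_{x_0}J\equiv J'\sigma_0(B)_{x_0}.
\]
So it suffices to prove (a) for $\sigma_0$, and to prove (b) for $f\in C_c^\infty(V)$ with $\|\sigma_0(B)_{x_0}\|$ on the right-hand side. A partition of unity then gives (b) in general.

(a) Put $\theta_y=\tau'_{yx_0}\theta_0\tau_{x_0y}$ and $B=\int_V\theta_y\,d\mu(y)$. Then $B=O(1)$ by (\ref{E:CS}). The two bundles have the same scalar curvature up to a negligible term. Transport around a triangle therefore gives $\theta_y\tau_{yx}\equiv\tau'_{yx}\theta_x$. By Lemma \ref{L:kernel},
\[
   \theta_yT(f)\Pi_x\equiv\Pi_y'T'(f)\theta_x.
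\]
Integrate over $y$ and apply Lemma \ref{L:resol} to $T'$. For $x$ in a compact subset of $V$ we obtain
\[
   BT(f)\Pi_x\equiv T'(f)\theta_x.
\]
For $f=1$ this says that $B\Pi_x\equiv\theta_x$. So $B$ has the required symbol, and $D=T'(f)B-BT(f)$ satisfies $D\Pi_x\equiv0$.

Now let $f\in C_c^\infty(V)$, and let $\phi\in C_c^\infty(V)$ equal one near $\supp f$. Lemma \ref{L:resol} gives $DT(\phi)\equiv0$. Also, $T(f)T(1-\phi)\equiv0$ and $T'(f)\theta_yT(1-\phi)\equiv0$, since each $y$ is away from one of the two supports. Hence $DT(1-\phi)\equiv0$, and $D\equiv0$.

(b) Shrink $V$ so that $B$ is an intertwiner on a neighborhood of $\bar V$. By Lemmas \ref{L:symbol} and \ref{L:resol},
\[
   BT(f)\equiv\int_V\sigma_0(B)_y\,d\mu(y)\;T(f).
\]
Since $\nabla\sigma_0(B)\equiv0$, the norm of $\sigma_0(B)_y$ is constant up to a negligible term. It remains to apply (\ref{E:CS}).
\end{proof}

\begin{proposition}\label{P:weyl}
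The vacuum bundle of a realization on $M$ is nonzero. Its rank $r$ is finite if and only if $\dim H$ is finite, and in that case
\[
   \dim H=\frac{r}{(2\pi\h)^n}\int_M\frac{\omega_{-1}^n}{n!}\cdot\big(1+O(\h^{1/2})\big).
\]
\end{proposition}
\begin{proof}
The rank is constant because $M$ is connected. By Lemma \ref{L:compare} it equals the rank of the projections of any flat field. Take a partition of unity $\rho_\alpha$ subordinate to balls $V_\alpha$ as above. Lemma \ref{L:resol} gives
\[
   1\equiv\sum_\alpha\int_{V_\alpha}\Pi^\alpha_yT(\rho_\alpha)\,d\mu(y).
\]
So $r\neq0$. If $r$ is finite, the right-hand side is a compact invertible operator, and $\dim H$ is finite. The converse is clear. By (\ref{E:form}), $\tr\Pi^\alpha_yT(\rho_\alpha)=r(\rho_\alpha(y)+O(\h^{1/2}))$, and we take traces.
\end{proof}

We call $r$ the \emph{multiplicity} of the realization.

\section{The classification theorem}

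A \emph{central bundle} is a family, indexed by $\h$, of nonzero Hilbert bundles on $M$ with unitary connections whose curvature satisfies $R\equiv-i\Theta$. Two central bundles are \emph{isomorphic to order $s$} if there are unitary isomorphisms $\theta$ between them with $\nabla\theta=O(\h^s)$ uniformly on $M$. For $s=\infty$ we require that $\nabla\theta\equiv0$.

We will use two elementary constructions. In what follows, $\delta=\h^s$ with $s>0$, or $O(\delta)$ stands for a negligible term.

\emph{Radial transport.} If $E,E'$ are central, then $\Hom(E,E')$ has negligible curvature. So a unitary map at the center of a small geodesic ball extends by radial parallel transport to a unitary map $\theta$ over the ball with $\nabla\theta\equiv0$.

\emph{Patching.} Suppose that maps $\theta_\alpha:E\to E'$ over the sets of a fixed finite cover are unitary up to $O(\delta)$, agree up to $O(\delta)$ on overlaps, and satisfy $\nabla\theta_\alpha=O(\delta)$. Put $\theta'=\sum\rho_\alpha\theta_\alpha$ for a partition of unity $\rho_\alpha$. Then $\theta=\theta'(\theta'^*\theta')^{-1/2}$ is unitary and $\nabla\theta=O(\delta)$.

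\begin{lemma}\label{L:glue}
Let $T,T'$ be realizations on $U$, let $V\Subset U$, and let $\theta:E\to E'$ be unitary near $\bar V$ with $\nabla\theta=O(\delta)$. There is a bounded family $B:H\to H'$ such that, for $f\in C_c^\infty(V)$,
\begin{gather*}
   T'(f)B-BT(f)=O(\h\delta),\\
   (B^*B-1)T(f)=O(\delta),\qquad(BB^*-1)T'(f)=O(\delta).
\end{gather*}
If $\nabla\theta\equiv0$, then $B$ is an intertwiner on $V$ with $\sigma(B)\equiv\theta$.
\end{lemma}
\begin{proof}
By Proposition \ref{P:local}(a) we can cover $\bar V$ by finitely many balls $V_\alpha$ with intertwiners $B_\alpha$ whose symbols at the centers are asymptotically equal to $\theta$. Since $\nabla\sigma(B_\alpha)\equiv0$, we have $\sigma(B_\alpha)=\theta+O(\delta)$ on compact subsets of $V_\alpha$. By Proposition \ref{P:local}(b),
\begin{equation}\label{E:overlap}
   (B_\alpha-B_\beta)T(g)=O(\delta)
\end{equation}
for $g$ compactly supported in $V_\alpha\cap V_\beta$.

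Take real $\rho_\alpha\in C_c^\infty(V_\alpha)$ whose sum is one near $\bar V$, and put $B=\sum B_\alpha T(\rho_\alpha)$. We may assume that $f$ is supported in $V\cap V_\beta$ for some $\beta$. Since $\sum_\alpha[f,\rho_\alpha]=0$ and each commutator is divisible by $\nu$, formula (\ref{E:overlap}) gives
\[
   T'(f)B-BT(f)\equiv\sum_\alpha(B_\alpha-B_\beta)T([f,\rho_\alpha])=O(\h\delta).
\]
In the same way,
\[
   BT(f)=B_\beta T(f)+O(\delta),\qquad B^*T'(f)=B_\beta^*T'(f)+O(\delta).
\]
The intertwiners $B_\beta^*B_\beta-1$ and $B_\beta B_\beta^*-1$ have symbols $O(\delta)$. So the remaining assertions follow from Proposition \ref{P:local}(b).
\end{proof}

\begin{theorem}\label{T:main}
Let $\ast$ be a Hermitian star product on a closed connected symplectic manifold.

{\rm (a)} The vacuum bundle of every realization of $\ast$ is central.

{\rm (b)} Every central bundle is isomorphic to all orders to the vacuum bundle of a realization of $\ast$.

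{\rm (c)} Let $1<m\leq\infty$. Two realizations of $\ast$ are equivalent to order $m$ if and only if their vacuum bundles are isomorphic to order $m-1$.
\end{theorem}
\begin{proof}
Part (a) is contained in Propositions \ref{P:curv} and \ref{P:weyl}.

We prove (c). Suppose that the bundles are isomorphic to order $m-1$. Apply Lemma \ref{L:glue} with $V=M$. The operators $B^*B$ and $BB^*$ tend to the identity, so $Y=B(B^*B)^{-1/2}$ is unitary. We have $[B^*B,T(f)]=O(\h^m)$. Expanding $(B^*B)^{-1/2}$ in powers of $B^*B-1$, we get the same bound for its commutator with $T(f)$. Hence $T'(f)Y-YT(f)=O(\h^m)$.

Conversely, suppose that $H=H'$ and $T'(f)-T(f)=O(\h^m)$. Then $A'-A=O(\h^{m-1})$, and $P'-P=O(\h^{m-1})$ by the spectral gap. So $\theta'=P'P:E\to E'$ is unitary up to $O(\h^{m-1})$. Using (\ref{E:dP}), $T(\bar\xi_v)P\equiv0$, and $P'T'(\xi_v)\equiv0$, we find
\[
   \nabla_v\theta'\equiv P'\big(T'(\bar\xi_v)-T(\bar\xi_v)\big)P+P'\big(T(\xi_v)-T'(\xi_v)\big)P.
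\]
This is $O(\h^{m-1})$, because $\xi_v$ has at most a simple pole. The unitary part of $\theta'$ is the required isomorphism.

We prove (b). Let $E$ be central. Cover $M$ by finitely many small balls $V_\alpha$ with centers $x_\alpha$. Near $\bar V_\alpha$ take a Weyl model whose vacuum bundle has rank one, and let $T_\alpha$ be its tensor product with the identity operator of $E_{x_\alpha}$. Denote its Hilbert space by $H_\alpha$ and its vacuum bundle by $E_\alpha$. Radial transport gives unitary maps $\iota_\alpha:E_\alpha\to E$ near $\bar V_\alpha$ with $\nabla\iota_\alpha\equiv0$. By Lemma \ref{L:glue} there are intertwiners $G_{\alpha\beta}:H_\beta\to H_\alpha$ on $V_\alpha\cap V_\beta$ with the symbols $\iota_\alpha^*\iota_\beta$. We take $G_{\alpha\alpha}=1$.

For a formal function $u$ compactly supported in $V_\alpha\cap V_\beta$ put
\[
   \langle u\rangle_{\alpha\beta}=T_\alpha(u)G_{\alpha\beta}\equiv G_{\alpha\beta}T_\beta(u).
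\]
The symbols of $G_{\alpha\beta}G_{\beta\gamma}$ and $G_{\alpha\gamma}$ agree on triple overlaps, and those of $G_{\alpha\beta}^*$ and $G_{\beta\alpha}$ agree on double overlaps. Proposition \ref{P:local}(b) therefore gives
\begin{equation}\label{E:rules}
   \langle u\rangle_{\alpha\beta}\langle w\rangle_{\beta\gamma}\equiv\langle u\ast w\rangle_{\alpha\gamma},\qquad\langle u\rangle_{\alpha\beta}^*\equiv\langle\bar u\rangle_{\beta\alpha}.
\end{equation}

Take real $\rho_\alpha\in C_c^\infty(V_\alpha)$ with $\sum\rho_\alpha^2=1$, and put
\[
   \chi_\alpha=\rho_\alpha\ast\Big(\sum_\beta\rho_\beta\ast\rho_\beta\Big)^{-1/2},
\]
where the power is taken in the star algebra. Then $\sum\bar\chi_\alpha\ast\chi_\alpha=1$. Define an operator on $\bigoplus H_\alpha$ by the matrix
\[
   \T(f)_{\alpha\beta}=\langle\chi_\alpha\ast f\ast\bar\chi_\beta\rangle_{\alpha\beta}.
\]
We sum the formal series by Lemma \ref{L:borel}, so that $\T$ is linear. By (\ref{E:rules}),
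\[
   \T(f)\T(g)\equiv\T(f\ast g),\qquad\T(f)^*\equiv\T(\bar f).
\]
After averaging $\T(f)$ with $\T(\bar f)^*$, the second relation is exact. Then $\T(1)$ is self-adjoint and asymptotically idempotent, so it differs by a negligible term from an orthogonal projection $p$. Let $H$ be the range of $p$. Fix a point $o\in M$ and put
\[
   T(f)=f(o)+p\,\T(f-f(o))\,p
\]
on $H$. Then $T(f)\equiv\T(f)|_H$, and $T$ satisfies the identities required of a realization.

It remains to identify its vacuum bundle. Choose real $\phi_\alpha\in C_c^\infty(V_\alpha)$ equal to one on open sets $V_\alpha'$ that cover $M$. Let $j_\alpha$ be the column with the entries $\langle\chi_\beta\ast\phi_\alpha\rangle_{\beta\alpha}$. By (\ref{E:rules}), we have $pj_\alpha\equiv j_\alpha$ and
\[
   j_\alpha j_\alpha^*\equiv\T(\phi_\alpha\ast\phi_\alpha),\qquad j_\alpha^*j_\beta\equiv\langle\phi_\alpha\ast\phi_\beta\rangle_{\alpha\beta}.
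\]
In particular, $H\neq0$. Also, $\T(f)j_\alpha\equiv j_\alpha T_\alpha(f)$ for $f\in C_c^\infty(V_\alpha')$. So $pj_\alpha$ is an intertwiner on $V_\alpha'$. By Lemma \ref{L:symbol}, the maps $\sigma(pj_\alpha)\iota_\alpha^*$ from $E$ to the vacuum bundle of $T$ are unitary, parallel, and equal on overlaps, all up to negligible terms. Patching them completes the proof.
\end{proof}

\section{Quantization conditions}

Theorem \ref{T:main} turns questions about realizations into questions about bundles. We begin with existence.

\begin{theorem}\label{T:exist}
The star product $\ast$ has a realization for small $\h\in\Lambda$ if and only if, for every smooth map $u:S^2\to M$, the distance from $\int u^*\Theta$ to $2\pi\Z$ is negligible on $\Lambda$.

If $M$ is simply connected and this condition holds, then there is a realization $T_0$ of multiplicity one. Every realization is equivalent to all orders to $T_0\otimes1_K$ for a family of Hilbert spaces $K$.
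\end{theorem}
\begin{proof}
Let $E$ be central. Sweep the sphere by based loops, starting and ending with the constant loop. The logarithmic derivative of their holonomy is the integral along the loop of the transported curvature, which is scalar up to a negligible term. Hence $\exp(i\int u^*\Theta)\equiv1$, and the condition is necessary.

Conversely, the spherical classes generate a discrete subgroup of $H_2(M,\R)$. If the condition holds, we can add to $\Theta$ a negligible closed form so that the resulting form $\Theta'$ has periods in $2\pi\Z$ on this subgroup. By the Hurewicz theorem, the pullback of $\Theta'/2\pi$ to the universal cover of $M$ is integral. So the cover carries a Hermitian line bundle with the curvature $-i\Theta'$. Let $E_x$ be the Hilbert sum of its fibers over the points above $x$. In frames obtained by radial transport, the connection forms on all sheets are the same scalar form. Thus $E$ is a Hilbert bundle with the curvature $-i\Theta'$, and Theorem \ref{T:main}(b) applies.

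If $M$ is simply connected, this construction gives a line bundle $L$ and a realization $T_0$. For any central $E$, the bundle $E\otimes L^*$ has negligible curvature. Its holonomy along each fixed loop is therefore asymptotically trivial. Let $K$ be its fiber at a base point. Transport $K$ along fixed paths to the centers of a finite cover by convex balls, and then radially. The resulting trivializations agree on overlaps up to negligible terms. By patching, $E$ is isomorphic to all orders to $L\otimes K$, and Theorem \ref{T:main}(c) applies.
\end{proof}

By Proposition \ref{P:weyl}, the multiplicity is bounded exactly when $\dim H=O(\h^{-n})$. In this case the negligible error in the curvature can be made scalar.

\begin{theorem}\label{T:bounded}
The vacuum bundle of a realization of bounded multiplicity is isomorphic to all orders to a bundle whose curvature is exactly $-i\Theta'$, where $\Theta'$ is a closed scalar form with $\Theta'\equiv\Theta$. Thus such realizations come from projectively flat unitary bundles.

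A realization of multiplicity one exists if and only if the class $[\Theta]/2\pi$ is at a negligible distance from the integral classes in $H^2(M,\R)$.
\end{theorem}
\begin{proof}
Let the vacuum bundle have rank $r$. On a finite cover by convex balls, take unitary frames obtained by radial transport. The trace-free parts of the connection forms are then negligible. Write the transition functions as $\lambda_{\alpha\beta}k_{\alpha\beta}$, where $\lambda_{\alpha\beta}$ is a smooth $r$-th root of the determinant, $k_{\alpha\beta}$ takes values in $SU(r)$, and $\lambda_{\beta\alpha}=\lambda_{\alpha\beta}^{-1}$. Then $dk_{\alpha\beta}\equiv0$.

The products $\kappa_{\alpha\beta\gamma}=\lambda_{\alpha\beta}\lambda_{\beta\gamma}\lambda_{\gamma\alpha}$ are constant $r$-th roots of unity. The values of the $k_{\alpha\beta}$ at fixed points of the overlaps satisfy the equations
\[
   \kappa_{\alpha\beta\gamma}\,k_{\alpha\beta}k_{\beta\gamma}k_{\gamma\alpha}=1,\qquad k_{\alpha\beta}k_{\beta\alpha}=1
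\]
up to negligible errors. There are only finitely many possibilities for $r$ and $\kappa$. A system with no solution has its error bounded away from zero, so it does not occur for small $\h$. For the other systems we use the \L ojasiewicz inequality \cite[Sec.~2.6]{BCR}: on a compact real algebraic set, a power of the distance to the zeros of a polynomial is bounded by a multiple of the absolute value of that polynomial. It gives exact constant solutions $k'_{\alpha\beta}\equiv k_{\alpha\beta}$.

The functions $\lambda_{\alpha\beta}k'_{\alpha\beta}$ define a bundle, and the scalar parts of the original connection forms define a connection on it with the curvature $r^{-1}\tr R$. Patching the identifications of the frames gives the required isomorphism.

The last assertion follows from Theorem \ref{T:main}, since the curvature forms of Hermitian line bundles are precisely the forms $-i\Theta'$ with $\Theta'$ closed and real and $[\Theta']/2\pi$ integral.
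\end{proof}

The same proof, with $U(r)$ in place of $SU(r)$ and $\lambda_{\alpha\beta}=1$, shows that a bundle of bounded rank with negligible curvature is isomorphic to all orders to a flat one.

\medskip

\noindent{\it Example.} On the sphere, a realization of any dimension forces $\int\Theta/2\pi$ to be asymptotically an integer. On a surface of positive genus, every Hermitian star product has a realization by finite matrices for all small $\h$. Indeed, approximate $\int\Theta/2\pi$ by a fraction $d/r$ up to $e^{-1/\h}$. Then push forward a line bundle of degree $d$ from an $r$-sheeted connected cover, as in the proof of Theorem \ref{T:exist}.

\section{Star products with separation of variables}

Let $(M,\omega_{-1})$ be a compact connected K\"ahler manifold, and let $\omega=\nu^{-1}\omega_{-1}+\omega_0+\ldots$ be a real closed formal $(1,1)$-form. In local holomorphic coordinates write $\omega=i\p\bar\p\Phi$ with $\Phi$ real. According to \cite{K1}, the product $\ast_\omega$ is the unique star product with separation of variables such that
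\begin{equation}\label{E:kar}
   \frac{\p\Phi}{\p z^k}\ast f=\frac{\p\Phi}{\p z^k}f+\frac{\p f}{\p z^k},\qquad
   f\ast\frac{\p\Phi}{\p\bar z^l}=\frac{\p\Phi}{\p\bar z^l}f+\frac{\p f}{\p\bar z^l}.
\end{equation}
These conditions also hold for the product $\overline{\bar g\ast\bar f}$, so $\ast_\omega$ is Hermitian.

\begin{theorem}\label{T:sep}
The product $\ast_\omega$ has a field of vacua with $\Theta=\omega$. Thus Theorems \ref{T:main}, \ref{T:exist}, and \ref{T:bounded} hold with $\omega$ in place of $\Theta$. For this field and any realization,
\[
   P_xT(f)P_x\equiv f(x)P_x,
\]
and for unit vectors $\psi\in H$ the sections $x\mapsto P_x\psi$ of the vacuum bundle have negligible $(0,1)$-derivative.
\end{theorem}
\begin{proof}
Using a partition of unity in $x$, choose holomorphic charts centered at the points $x$, with values in $T^{1,0}_xM$, which depend smoothly on $x$ and have the identity as their differential at $x$. Let $\zeta_j$ be the complex conjugates of their components in a unitary frame. They form a vacuum. By the separation of variables, $I_x$ and $\bar I_x$ are the ordinary ideals generated by the $\zeta_j$ and the $\bar\zeta_j$. Hence $\epsilon_x(f)=f(x)$, and the formula for $P_xT(f)P_x$ is (\ref{E:state}).

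Put
\[
   \xi_v=\bar v^l\Big(\frac{\p\Phi}{\p\bar z^l}-\frac{\p\Phi}{\p\bar z^l}(x)\Big),
\]
with summation over repeated indices. By (\ref{E:kar}), $\zeta_j\ast\xi_v$ equals $\bar v^l\p\zeta_j/\p\bar z^l$ modulo $I_x$. The function $\p_v\zeta_j+\bar v^l\p\zeta_j/\p\bar z^l$ is antiholomorphic and vanishes at $x$, so it lies in $I_x$. This proves (\ref{E:xi}).

Since $\epsilon_x(\xi_v)=0$, the function $\xi_v$ differs from an element of $\bar I_x$ by an element of $I_x$. So it can be used in (\ref{E:theta}) and (\ref{E:dP}). By (\ref{E:kar}),
\[
   (\bar\xi_v\ast\xi_w)(x)=v^k\bar w^l\frac{\p^2\Phi}{\p z^k\p\bar z^l}(x),
\]
whence $\Theta=i\p\bar\p\Phi=\omega$. Finally, $\nabla_v(P\psi)\equiv PT(\bar\xi_v)\psi$, and the right-hand side is complex linear in $v$.
\end{proof}

Now let $L$ be a positive Hermitian holomorphic line bundle on $M$ whose curvature gives the K\"ahler form. Take $\h=1/k$. Let $\V=\V_k$ be flat unitary bundles of bounded rank, and let $\B_\V$ be the orthogonal projection onto $H^0(M,L^k\otimes\V)$. On this space consider the Toeplitz operators
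\[
   T^\V(f)=\B_\V f\B_\V.
\]
For the trivial line bundle we write $\B$ and $T^0$.

By \cite{S}, there is a star product $\ast_{BT}$ such that $T^0$ satisfies (\ref{E:real}) for all $f$, $g$, and $l$. Uniformity in $f$ and $g$ follows from the uniform boundedness principle. The product is Hermitian because $T^0(\bar f)=T^0(f)^*$. By \cite{KS}, it is opposite to a star product with separation of variables.

\begin{theorem}\label{T:BT}
Each family $T^\V$ is a realization of $\ast_{BT}$. Every realization of $\ast_{BT}$ with $\h=1/k$ and $\dim H=O(k^n)$ is equivalent to all orders to some $T^\V$.

For $1<m\leq\infty$, the realizations $T^\V$ and $T^{\V'}$ are equivalent to order $m$ if and only if, after a unitary conjugation, the holonomies of $\V_k$ and $\V_k'$ differ by $O(k^{1-m})$ on a finite set of generators of $\pi_1(M)$.
\end{theorem}
\begin{proof}
Let $D$ be the Dolbeault--Dirac operator of $L^k\otimes\V$. For large $k$ its kernel consists of the holomorphic sections, and its nonzero eigenvalues have absolute value at least $c\sqrt k$ \cite[Sec.~1.5]{MM}. This follows from the Bochner--Kodaira formula, which involves only the curvature, so $c$ does not depend on $\V$. Hence $\B_\V\equiv F(D)$ for every even Schwartz function $F$ with $F(0)=1$.

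Let $e$ be a parallel unitary frame of $\V$ on a ball. Let $\phi,\psi$ be supported in the ball, with $\psi$ real and equal to one near $\supp\phi$. Choose $F$ whose Fourier transform has small support. The finite propagation speed for $D$ gives
\[
   \B_\V\,e\phi\equiv e\psi\,\B\phi,\qquad(1-\psi)\B\phi\equiv0,
\]
where $\B$ acts on each component. Put $j=\B_\V\,e\psi\,\B$. For $f$ supported in the interior of $\{\psi=1\}$, these relations and their adjoints give
\begin{gather*}
   T^\V(f)j\equiv\B_\V\,ef\,\B\equiv jT^0(f),\\
   jT^0(f)j^*\equiv T^\V(f),\qquad j^*jT^0(f)\equiv T^0(f).
\end{gather*}
They also give $T^\V(f)T^\V(g)\equiv0$ for functions with disjoint supports. By a partition of unity, $T^\V$ satisfies (\ref{E:real}) with the same $C_r$ as $T^0$.

Let $E_0$ be the vacuum bundle of $T^0$. It is a line bundle by Proposition \ref{P:weyl} and the Riemann--Roch theorem. The symbols of the local intertwiners $j$ give asymptotically unitary and parallel maps from $E_0\otimes\V$ to the vacuum bundle of $T^\V$. The first of the relations above shows that these maps do not depend on $e$ and $\psi$ up to negligible terms. By patching, the two bundles are isomorphic to all orders.

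If $E$ is the vacuum bundle of a realization with $\dim H=O(k^n)$, then $E\otimes E_0^*$ has bounded rank and negligible curvature. By the remark after Theorem \ref{T:bounded}, it is isomorphic to all orders to a flat bundle $\V$. Theorem \ref{T:main}(c) shows that the realization is equivalent to all orders to $T^\V$.

By the same theorem, $T^\V$ and $T^{\V'}$ are equivalent to order $m$ exactly when there is a unitary map $\theta:\V\to\V'$ with $\nabla\theta=O(k^{1-m})$. Such a map conjugates the holonomies up to $O(k^{1-m})$. Conversely, transport a conjugating matrix to the balls of a finite cover, as in the proof of Theorem \ref{T:exist}, and patch the resulting maps.
\end{proof}

\noindent{\it Example.} On a compact Riemann surface of positive genus, take for $\V$ a flat line bundle independent of $k$. The realizations $T^\V$ all have the same star product and the same dimensions. Those given by different points of the Jacobian are not equivalent to any order $m>1$.

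\end{document}
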